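\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{notc}{Notation/Construction}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}

\title[Maximal horospherical subgroups]{A classification of the maximal horospherical subgroups of the Cremona groups}
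\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected algebraic subgroup of the complex Cremona group $\Bir(\Pb^n)$ which contains a reductive group with a horospherical dense orbit. Then $G$ lies in a maximal connected algebraic subgroup. We list, for every $n$, the conjugacy classes of the maximal subgroups obtained in this way. For spherical orbits the first statement fails, even when $G$ is reductive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective horospherical variety is an equivariant compactification of a torus bundle over a flag variety. Toric varieties and flag varieties are the two extreme cases. Such a variety $Z$ is rational, so its connected automorphism group $\Aut^\circ(Z)$ is an algebraic subgroup of the Cremona group $\Bir(\Pb^n)$, where $n=\dim Z$. We work over $\C$.

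In \cite{FP}, Floris and Pasquier use moment polytopes to produce Sarkisov links between any two horospherical Mori fibre spaces with the same open orbit. These links are equivariant for a fixed reductive group, and the full automorphism group can grow or shrink along them. One of the main uses of the equivariant Sarkisov program \cite{Flo20} is to find the models on which it can grow no further. We call a connected algebraic subgroup of $\Bir(\Pb^n)$ \emph{maximal} if no other connected algebraic subgroup contains it.

The maximal subgroups were classified by Enriques \cite{Enr} for $n=2$, and by Umemura \cite{Ume} for $n=3$; see \cite{BFT} for a proof by Sarkisov links. In higher dimension, Demazure \cite{Dem70} described the subgroups containing a torus of dimension $n$, and Floris and Zikas \cite{FZ} obtained families of maximal subgroups from quadric fibrations. Blanc asked whether every connected algebraic subgroup lies in a maximal one. This is true for $n\leq 3$. It is false for $n\geq5$ by Fanelli, Floris and Zimmermann \cite{FFZ}, and for $n=4$ by Koll\'ar \cite{Kol}.

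We solve both problems, in every dimension, for the following class of groups. A connected algebraic subgroup of $\Bir(\Pb^n)$ is \emph{horospherical} if it contains a connected reductive group with a horospherical dense orbit. This class includes Demazure's groups and the groups $\Aut^\circ(Z)$ above, and it is stable under passing to a larger connected algebraic subgroup.

The answer is phrased in terms of a flag variety $F$ and of the basis $(H_\alpha)_{\alpha\in\Delta}$ of $\Pic(F)$ which generates the nef cone. We call two elements of this basis \emph{twins} if they generate the nef cone of a direct factor of $F$ isomorphic to
\[
\Pb^a\times\Pb^b,\qquad \Fl(k,k+1;l),\qquad \Fl(1,l-1;l)\qquad\text{or}\qquad \OG(l-1,2l).
\]
Here $\Fl$ denotes a variety of two-step flags in $\C^l$, and $\OG$ an orthogonal Grassmannian.

\begin{defi}\label{def:triple}
An \emph{admissible triple} $(F,\Lambda,S)$ consists of
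\begin{enumerate}
\item a flag variety $F$;
\item a subgroup $\Lambda\subseteq\Pic(F)$ containing no non-zero nef class and no difference of twins;
\item a finite subset $S\subseteq\Pic(F)/\Lambda$, made of images of non-zero nef classes, which does not contain the image of the hyperplane class of any direct factor $\Pb^a$ of $F$.
\end{enumerate}
Its \emph{dimension} is $\dim F+\rk\Lambda+|S|$. An isomorphism of triples is an isomorphism of flag varieties respecting $\Lambda$ and $S$.
\end{defi}

To such a triple we attach a possibly singular Fano variety $X(F,\Lambda,S)$ of the same dimension. Its class group is $\Pic(F)/\Lambda$, and its Cox ring is obtained from that of $F$ by adding one variable of degree $s$ for each $s\in S$.

\begin{teo}\label{thm:intro}
Let $n\geq1$.
\begin{enumerate}
\item Every horospherical subgroup of $\Bir(\Pb^n)$ is contained in a maximal connected algebraic subgroup.
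\item The map $(F,\Lambda,S)\mapsto\Aut^\circ(X(F,\Lambda,S))$ is a bijection from the isomorphism classes of admissible triples of dimension $n$ to the conjugacy classes of maximal connected algebraic subgroups of $\Bir(\Pb^n)$ which are horospherical.
\end{enumerate}
\end{teo}

This follows from Theorem~\ref{thm:main} in the last section, which also gives the structure of these groups and a combinatorial test for the maximality of $\Aut^\circ(Z)$. The first assertion does not extend to spherical varieties, even for reductive groups.

\begin{teo}\label{thm:counter}
There is a connected reductive subgroup of $\Bir(\Pb^{55})$, with a spherical dense orbit, which is contained in no maximal connected algebraic subgroup.
\end{teo}

The idea behind Theorem~\ref{thm:intro} is the following. If $\Aut^\circ(Z)$ preserves no divisor, it is maximal for an elementary reason. Otherwise we erase the inequalities of the preserved divisors from the moment polytope. If the resulting polyhedron is bounded, we are done. If it is not, we show how to close it up again, in such a way that all the automorphisms survive and one more divisor is moved. This process terminates.

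The main tool is a description of $\Aut^\circ(Z)$ by roots. It is modelled on the toric case, due to Demazure \cite{Dem70} and Cox \cite{Cox}. The groups $\Aut^\circ(Z)$ were computed by Pasquier \cite{Pas09} for smooth varieties of Picard number one, and by Barban, Hwang and Kwon \cite{BHK} for smooth toroidal ones. The roots which move a divisor appear in the work of Avdeev and Zhgoon \cite{AZ}. We prove the description that we need.

Appendix~\ref{app:ex} contains examples, and Appendix~\ref{app:counter} the proof of Theorem~\ref{thm:counter}.

\section{Horospherical varieties}

We set the notation and recall the results used later. We refer to \cite{Pas08,Tim} for horospherical varieties and to \cite{BFT} for algebraic subgroups of Cremona groups.

\subsection{Algebraic subgroups and vector fields}

A \emph{model} is a normal projective variety with a birational map to $\Pb^n$. A connected algebraic subgroup $G$ of $\Bir(\Pb^n)$ is linear. By Weil's regularisation theorem, equivariant completion and equivariant resolution, it acts regularly on some smooth model. We view $\Lie G$ as a space of rational vector fields. By Mostow's theorem, the Levi subgroups of $G$ are conjugate, and every reductive subgroup lies in one of them.

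\begin{lem}\label{lem:fields}
Let $Z$ be a model. Then $G\subseteq\Aut^\circ(Z)$ if and only if the elements of $\Lie G$ are regular at the generic point of every prime divisor of $Z$.
\end{lem}

\begin{proof}
The condition is necessary. If it holds, then $\Lie G\subseteq H^0(Z,T_Z)=\Lie\Aut^\circ(Z)$ by normality. Let $Z'$ be a model on which $G$ acts. The diagonal copy of $\Lie G$ is tangent to the graph of $Z'\dashrightarrow Z$. Hence the stabiliser of this graph in $G\times\Aut^\circ(Z)$ surjects onto $G$.
\end{proof}

\begin{lem}\label{lem:max}
Let $Z$ be a model such that $\Aut^\circ(Z)$ has a dense orbit and preserves no prime divisor. Then $\Aut^\circ(Z)$ is maximal.
\end{lem}

\begin{proof}
The complement of the dense orbit $O$ has codimension at least two. Let $G\supseteq\Aut^\circ(Z)$ be a connected algebraic subgroup, acting on a model $Z'$. The map $Z\dashrightarrow Z'$ is $\Aut^\circ(Z)$-equivariant, so it is an open immersion on $O$. Therefore the elements of $\Lie G$ are regular on $O$, and Lemma~\ref{lem:fields} applies.
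\end{proof}

\subsection{Embeddings and rays}

Let $L$ be a connected reductive group. A homogeneous space $\Omega=L/H$ is \emph{horospherical} if $H$ contains a maximal unipotent subgroup. Then $P=N_L(H)$ is parabolic, and $\Omega$ is a principal bundle under the torus $T=P/H$ over the flag variety $F=L/P$.

Let $M$ be the character lattice of $T$ and $N$ its dual. The rational functions on $\Omega$ of degree $m\in M$ are the rational sections of a line bundle $\sum_{\alpha\in\Delta}\langle m,v_\alpha\rangle H_\alpha$ on $F$. This defines vectors $v_\alpha\in N$, which are the restricted coroots $\alpha^\vee_M$ of \cite{FP}.

Conversely, a flag variety $F$, a lattice $M$ and vectors $v_\alpha\in N$ define a $T$-bundle $\Omega\to F$. Let $L_F$ be the simply connected cover of $\Aut^\circ(F)$. Then $\Omega$ is a horospherical homogeneous space under $L_F\times T$. We denote by $L_\Omega$ the image of this group in $\Aut(\Omega)$; its connected centre is $T$. As every morphism $F\to T$ is constant, $L_\Omega$ consists of all the automorphisms which commute with $T$ and induce an element of $\Aut^\circ(F)$. In particular it contains the image of $L$.

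By an \emph{embedding} of $\Omega$ we always mean a normal \emph{projective} $L$-variety $Z$ containing $\Omega$ as an open orbit. Each prime divisor $D_i\subseteq Z\setminus\Omega$ corresponds to a primitive vector $v_i\in N$, which we call a \emph{ray} of $Z$. The valuation attached to a primitive vector $v$ is given, on sums of homogeneous rational functions, by
\[
\nu_v\Big(\sum f_m\Big)=\min\{\langle m,v\rangle\mid f_m\neq0\}.
\]
A rational vector field $\theta$ of degree $m$ satisfies $\nu_v(\theta f)\geq\nu_v(f)+\langle m,v\rangle$. Hence
\begin{equation}\label{eq:tangent}
\text{if $\langle m,v\rangle\geq0$, then $\theta$ is regular along the divisor of $v$ and tangent to it.}
\end{equation}
Taking $m=0$ and using Lemma~\ref{lem:fields}, we see that $L_\Omega$ acts on every embedding. From now on we take $L=L_\Omega$.

Let $I$ be the disjoint union of $\Delta$ and of the set indexing the rays of $Z$. For $m\in M$ and $i\in I$ we write $m_i=\langle m,v_i\rangle$. Since $Z$ has only constant regular functions, no $m\neq0$ has all its coordinates $m_i$ non-negative. Equivalently, the $v_i$ \emph{positively span} $N_\Q$. We identify $M$ with a sublattice of $\Z^I$, and we denote by $(e_i)$ the basis of $\Z^I$. Then $\Cl(Z)=\Z^I/M$. Let $w_i$ be the class of $e_i$. As $M\cap\N^I=0$, we can fix a homomorphism $h\colon\Cl(Z)\to\Q$ with $h(w_i)>0$ for all $i$.

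\subsection{Embeddings and polytopes}

Write $-K_F=\sum a_\alpha H_\alpha$, so that $a_\alpha\geq2$. An anticanonical divisor of $Z$ is $\sum D_i+\sum a_\alpha D_\alpha$, where $D_\alpha$ is the closure of the preimage of the Schubert divisor of class $H_\alpha$.

\begin{lem}\label{lem:polytope}
Let $V\subseteq N$ be a finite set of primitive vectors which, together with the $v_\alpha$, positively span $N_\Q$. There is an embedding $Z_V$ of $\Omega$ with the following properties.
\begin{enumerate}
\item The divisor $-K_{Z_V}$ is $\Q$-Cartier and ample, and the rays of $Z_V$ belong to $V$.
\item Let $v\in V$. Suppose that some $m\in M$ takes the value $-1$ on $v$, and is non-negative on the other elements of $V$ and on all the $v_\alpha$. Then $v$ is a ray of $Z_V$.
\end{enumerate}
\end{lem}

\begin{proof}
The polyhedron
\[
\{m\in M_\Q\mid\langle m,v\rangle\geq-1\text{ for }v\in V,\ \langle m,v_\alpha\rangle\geq-a_\alpha\text{ for }\alpha\in\Delta\}
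\]
is bounded and has $0$ in its interior. By the classification of polarised embeddings by polytopes \cite[Corollary~2.8 and Proposition~2.10]{Pas15}, it is the pseudo-moment polytope of an embedding $Z_V$ polarised by $\sum D_i+\sum a_\alpha D_\alpha$. The rays of $Z_V$ are the inward normals of the facets lying on none of the hyperplanes $\langle m,v_\alpha\rangle=-a_\alpha$. This gives (1). In (2), the point $m$ satisfies the inequality of $v$ with equality and all the others strictly, so $v$ defines such a facet.
\end{proof}

\subsection{The Cox ring}

By \cite{Bri07,Gag}, the Cox ring $R$ of $Z$ is a polynomial ring over the Cox ring of $F$, with one variable $x_i$ for each ray:
\[
R=\bigoplus_{a\in\N^I}R_a,\qquad R_a=H^0\Big(F,\sum_{\alpha\in\Delta}a(\alpha)H_\alpha\Big)\prod_{i\notin\Delta}x_i^{a(i)}.
\]
The grading by $\Cl(Z)$ is induced by this grading by $\Z^I$. Each $R_a$ is a simple $L_F$-module, so that $R_aR_b=R_{a+b}$. The torus $\widehat T=\Gm^I$ acts on $R$, and it induces the action of $T$ on $Z$.

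Let $\widetilde G$ be the identity component of the group of automorphisms of $R$ which preserve the degrees in $\Cl(Z)$. By \cite[Theorem~2.1]{AHHL}, $\widetilde G$ is a linear algebraic group, and it surjects onto $\Aut^\circ(Z)$ with kernel contained in $\Hom(\Cl(Z),\Gm)\subseteq\widehat T$. Its Lie algebra is $\tilde\g=\bigoplus_{m\in M}\tilde\g_m$, where $\tilde\g_m$ is the space of derivations of $R$ of degree $m$. For $m\neq0$, this space maps isomorphically onto the space $\g_m$ of vector fields of degree $m$ on $Z$.

\section{Roots and Levi subgroups}

Throughout this section, $Z$ is an embedding of $\Omega$.

\subsection{The roots of an embedding}

We identify $\Delta$ with a set of simple roots of $L_F$, so that $H_\alpha$ corresponds to the fundamental weight $\varpi_\alpha$. Let $\pi_\alpha\colon F\to F_\alpha$ be the contraction defined by the $H_\beta$ with $\beta\neq\alpha$. Its fibre $Y_\alpha$ has Picard number one, and $H_\alpha$ restricts to the ample generator of $\Pic(Y_\alpha)$.

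Remove the nodes of $\Delta\setminus\{\alpha\}$ from the Dynkin diagram of $L_F$. Let $\Gamma_\alpha$ be the connected component of $\alpha$ in what remains, and $\sigma_\alpha$ the longest element of its Weyl group. We set
\[
c_{\alpha\beta}=\langle\sigma_\alpha\varpi_\alpha,\beta^\vee\rangle\quad\text{for }\beta\in\Delta\setminus\{\alpha\},\qquad c_{ij}=0\quad\text{if $i$ or $j$ is a ray.}
\]
The weight $\varpi_\alpha-\sigma_\alpha\varpi_\alpha$ is a combination of all the simple roots of $\Gamma_\alpha$, with positive coefficients. Hence $c_{\alpha\beta}\geq0$, and $c_{\alpha\beta}>0$ if and only if $\beta$ is adjacent to $\Gamma_\alpha$.

\begin{defi}
An index $i\in I$ is \emph{linear} if it is a ray, or if $i\in\Delta$ and $Y_i$ is a projective space. A \emph{root} of $Z$ is an element $m\in M$ such that, for some linear index $i$,
\[
m_i=-1\qquad\text{and}\qquad m_j\geq c_{ij}\ \text{ for all }j\neq i.
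\]
This index is unique and is denoted by $i(m)$. A ray is \emph{movable} if it is of the form $i(m)$. We denote by $I^+$ the union of $\Delta$ and of the set of movable rays.
\end{defi}

\begin{prop}\label{prop:roots}
We have
\[
\Lie\Aut^\circ(Z)=\Lie L\oplus\bigoplus_{m\text{ root}}\g_m,
\]
and $\g_m$ is a simple $L_F$-module for every root $m$. If $i=i(m)$ is a ray, then $\g_m=R_{m+e_i}\,\partial/\partial x_i$. If $i(m)=\alpha\in\Delta$, then
\[
\g_m\cong H^0\Big(F_\alpha,\ \cE^\vee\otimes\cO\big(\textstyle\sum_{\beta\neq\alpha}m_\beta H_\beta\big)\Big),\qquad\text{where }\cE=\pi_{\alpha*}\cO(H_\alpha).
\]
\end{prop}

\begin{proof}
An automorphism of $R$ preserving the grading by $\Z^I$ rescales the $x_i$ and induces an automorphism of $F$. If the latter is trivial, it acts by a scalar on each $R_{e_\alpha}$. Hence $\tilde\g_0=\Lie(L_F\times\widehat T)$ and $\g_0=\Lie L$.

Let $\theta\neq0$ be a derivation of degree $m\in M\setminus\{0\}$. Choose $i$ with $m_i<0$. For $j\neq i$ we have $R_{e_j+m}=0$, so $\theta$ vanishes on the subring $R'$ generated by the $R_{e_j}$ with $j\neq i$. Thus $\theta(R_{e_i})\neq0$, which forces $m_i=-1$ and $m_j\geq0$ for $j\neq i$. If $i$ is a ray, then $R=R'[x_i]$, and the assertion follows.

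Assume that $i=\alpha\in\Delta$, and let $k'$ be the fraction field of $R'$. Then $R\otimes_{R'}k'$ is the homogeneous coordinate ring of the generic fibre of $\pi_\alpha$, with scalars extended to $k'$. It is generated in degree one, and $\theta$ induces on it a non-zero $k'$-linear derivation of degree $-1$. This is a non-zero constant vector field tangent to the affine cone. The corresponding translations preserve the cone and move its vertex. So the vertex is a smooth point, and $Y_\alpha$ is a projective space.

Now $\pi_{\alpha*}\cO(dH_\alpha)=\Sym^d\cE$, and $\cE$ is globally generated. Set $\mu=\sum_{\beta\neq\alpha}m_\beta H_\beta$. Being $R'$-linear, $\theta$ defines a rational homomorphism $\cE\dashrightarrow\cO(\mu)$. It sends global sections to global sections, so it is regular, and it determines $\theta$. Conversely, a homomorphism $\cE\to\cO(\mu)$ extends by the Leibniz rule to $\Sym\cE$. After multiplication by $\prod_{j\notin\Delta}x_j^{m_j}$, it gives a derivation of $R$ of degree $m$. Therefore $\g_m\cong H^0(F_\alpha,\cE^\vee\otimes\cO(\mu))$.

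The bundle $\cE^\vee\otimes\cO(\mu)$ is the irreducible homogeneous bundle of weight $-\sigma_\alpha\varpi_\alpha+\sum_{\beta\neq\alpha}m_\beta\varpi_\beta$. By the Borel--Weil theorem, its space of sections is simple if this weight is dominant, and zero otherwise. Dominance means that $m_\beta\geq c_{\alpha\beta}$ for all $\beta\neq\alpha$.
\end{proof}

\begin{cor}\label{cor:movable}
The prime divisors preserved by $\Aut^\circ(Z)$ are the $D_i$ such that the ray $i$ is not movable. The complement of their union has only constant regular functions if and only if the $v_i$ with $i\in I^+$ positively span $N_\Q$.
\end{cor}

\begin{proof}
A preserved prime divisor is $L$-stable, so it is one of the $D_i$. If $i=i(m)$, the automorphism $x_i\mapsto x_i+f$, with $0\neq f\in R_{m+e_i}$, moves $D_i$, because $x_i$ does not divide $f$. If $i$ is not movable, then $m_i\geq0$ for every root $m$, and $D_i$ is preserved by \eqref{eq:tangent}. Finally, the complement carries a non-zero regular function of degree $m$ if and only if $m_i\geq0$ for all $i\in I^+$.
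\end{proof}

\subsection{Changing the reductive group}

A variety can be horospherical for several groups. The next lemma provides a canonical choice, up to conjugacy.

\begin{defi}
The embedding $Z$ of $\Omega$ is \emph{reduced} if $L_\Omega$ is a Levi subgroup of $\Aut^\circ(Z)$.
\end{defi}

\begin{lem}\label{lem:levi}
Every projective horospherical variety is a reduced embedding of some horospherical homogeneous space.
\end{lem}

\begin{proof}
Let $\widetilde L$ be a Levi subgroup of $\widetilde G$ containing the image of $L_F\times\widehat T$. A root has one coordinate equal to $-1$, no other negative coordinate, and at least one positive coordinate. Hence the cocharacter $(1,\dots,1)$ of $\widehat T$ has non-negative weights on $\tilde\g$. Its weights on the reductive algebra $\Lie\widetilde L$ are symmetric, so it is central in $\widetilde L$. Thus $\widetilde L$ preserves the space of generators $W=\bigoplus_iR_{e_i}$.

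The $R_{e_i}$ are pairwise non-isomorphic simple modules under $L_F\times\widehat T$. So the simple $\widetilde L$-submodules of $W$ are the sums $W_J=\bigoplus_{i\in J}R_{e_i}$, where $J$ runs through a partition of $I$. Let $T'\subseteq\widehat T$ be the subtorus of elements acting by a scalar on each $W_J$. It is central in $\widetilde L$.

Let $B$ be a Borel subgroup of $L_F$, with unipotent radical $U$. Choose a Borel subgroup of $\widetilde L$ containing the image of $B\times\widehat T$, and let $U'$ be its unipotent radical. Then $R^{U'}$ is contained in the polynomial ring $R^U=\C[f_i\mid i\in I]$, where $f_i$ is a highest weight vector of $R_{e_i}$. The subring $R^{U'}$ is $\widehat T$-stable, hence spanned by monomials. As $U'$ is unipotent, every factor of a non-zero $U'$-invariant is $U'$-invariant. Therefore $R^{U'}$ is generated by the $f_i$ which it contains, and there is exactly one of them in each $W_J$.

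It follows that each weight space of $T'$ in $R$ contains exactly one line of $U'$-invariants, so it is a simple $\widetilde L$-module. Thus $R$ is multiplicity free, and its decomposition into simple modules is a grading. This characterises the affine varieties with a horospherical dense orbit \cite[\S7 and \S25]{Tim}. Consequently, the image $L'$ of $\widetilde L$, which is a Levi subgroup of $\Aut^\circ(Z)$, has a horospherical dense orbit $\Omega'$ in $Z$. The reductive group $L_{\Omega'}$ contains $L'$ and acts on $Z$, so it equals $L'$.
\end{proof}

We now characterise the reduced embeddings.

\begin{lem}\label{lem:opposite}
The embedding $Z$ has two opposite roots if and only if there are $i\neq j$ in $I$, with $w_i=w_j$, in one of the following situations:
\begin{enumerate}
\item $i$ and $j$ are rays;
\item $i$ is a ray and $H_j$ is the hyperplane class of a direct factor $\Pb^a$ of $F$;
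\item $H_i$ and $H_j$ are twins.
\end{enumerate}
\end{lem}

\begin{proof}
By definition, $m$ and $-m$ are roots if and only if $m=e_j-e_i$, where $w_i=w_j$, the indices $i$ and $j$ are linear, and
\begin{equation}\label{eq:opp}
c_{ij}\leq1,\qquad c_{ji}\leq1,\qquad c_{ik}=c_{jk}=0\ \text{ for }k\neq i,j.
\end{equation}
We list the pairs of linear indices satisfying \eqref{eq:opp}. Note that $c_{ij}=0$ if and only if $c_{ji}=0$.

\emph{Assume that $c_{ij}=0$.} Then \eqref{eq:opp} says that each of $i,j$ is a ray, or is the only element of $\Delta$ in its component of the Dynkin diagram. This gives (1), (2) and the twins of a factor $\Pb^a\times\Pb^b$.

\emph{Assume that $c_{ij}>0$}, and write $i=\alpha$, $j=\beta$. Then \eqref{eq:opp} says that $\Gamma=\Gamma_\alpha\cup\Gamma_\beta$ is a component of the Dynkin diagram and that $c_{\alpha\beta}=c_{\beta\alpha}=1$. Recall that $\alpha$ is linear in exactly two cases:
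\begin{itemize}
\item $\Gamma_\alpha$ has type $A$ and $\alpha$ is an end; then $\varpi_\alpha-\sigma_\alpha\varpi_\alpha$ is the sum of the simple roots of $\Gamma_\alpha$;
\item $\Gamma_\alpha$ has type $C_k$, with $k\geq2$, and $\alpha=\alpha_1$ is the short end; then $\varpi_\alpha-\sigma_\alpha\varpi_\alpha=2\alpha_1+\dots+2\alpha_{k-1}+\alpha_k$.
\end{itemize}

Suppose that $\alpha$ and $\beta$ are adjacent. Then $c_{\alpha\beta}=c_{\beta\alpha}=1$ holds if and only if $\Gamma_\alpha$ and $\Gamma_\beta$ have type $A$ and the edge between them is simple. We get $\Fl(k,k+1;l)$.

Suppose that they are not adjacent. All the neighbours of $\alpha$ then lie in $\Gamma_\alpha$, so $\alpha$ is a leaf of $\Gamma$. The same holds for $\beta$. Hence $\Gamma_\alpha=\Gamma\setminus\{\beta\}$ and $\Gamma_\beta=\Gamma\setminus\{\alpha\}$. If $\Gamma$ has a branch node, both leaves are adjacent to it, and we get $\OG(l-1,2l)$. If $\Gamma$ has type $A$, we get $\Fl(1,l-1;l)$. In these two cases $c_{\alpha\beta}=c_{\beta\alpha}=1$. Finally, let $\Gamma$ have type $B_l$ or $C_l$ with $l\geq3$, or type $F_4$. Both ends are linear only for $B_3$, and there $c_{\alpha_1\alpha_3}=2$.
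\end{proof}

\begin{prop}\label{prop:reduced}
The following are equivalent.
\begin{enumerate}
\item The embedding $Z$ is reduced.
\item There is a total order on $I$ such that every root $m$ satisfies $m_j=0$ for all $j>i(m)$.
\item The embedding $Z$ has no two opposite roots.
\end{enumerate}
In that case $Z$ has at most $\rk M$ movable rays.
\end{prop}

\begin{proof}
Assume (1). Then $\mathfrak u=\bigoplus_{m\neq0}\tilde\g_m$ is the Lie algebra of the unipotent radical of $\widetilde G$. Let $\ell(i)$ be the least $k$ such that $\mathfrak u^kR_{e_i}=0$. Let $m$ be a root, let $i=i(m)$, and suppose that $m_j>0$. We have $w_i=\sum_{k\neq i}m_kw_k$. So either $h(w_j)<h(w_i)$, or $m=e_j-e_i$. In the second case $\tilde\g_mR_{e_i}=R_{e_j}$ by simplicity, whence $\ell(j)<\ell(i)$. Any total order refining the lexicographic order of the pairs $(h(w_i),\ell(i))$ satisfies (2).

If $m$ and $-m$ were roots, (2) would give both $i(-m)<i(m)$ and $i(m)<i(-m)$. So (2) implies (3).

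The weights of $T$ on a Levi subgroup containing $L$ are symmetric. Under (3) they are all zero, and this Levi subgroup is $L$ by Proposition~\ref{prop:roots}.

For the last assertion, choose for each movable ray $i$ a root $m^{(i)}$ with $i(m^{(i)})=i$. By (2), the matrix $(m^{(i)}_j)$, indexed by the movable rays, is triangular with $-1$ on the diagonal. So the $m^{(i)}$ are linearly independent.
\end{proof}

\section{Enlarging the automorphism group}

The goal of this section is to get rid of the divisors preserved by $\Aut^\circ(Z)$ without losing any automorphism. There are two cases, according to whether the $v_i$ with $i\in I^+$ positively span $N_\Q$.

\begin{lem}\label{lem:flat}
Suppose that they do. Let $V$ be the set of movable rays of $Z$, and set $Z^\flat=Z_V$. Then the set of rays of $Z^\flat$ is $V$, and they are all movable. The group $\Aut^\circ(Z^\flat)$ is maximal and contains $\Aut^\circ(Z)$.
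\end{lem}

\begin{proof}
The assertion on the rays follows from Lemma~\ref{lem:polytope}, applied with the roots of $Z$. Every prime divisor of $Z^\flat$ is a prime divisor of $Z$, so the inclusion follows from Lemma~\ref{lem:fields}. Maximality follows from Corollary~\ref{cor:movable} and Lemma~\ref{lem:max}.
\end{proof}

In the other case we have to introduce new rays.

\begin{prop}\label{prop:enlarge}
Let $Z$ be a reduced embedding of $\Omega$ such that the $v_i$ with $i\in I^+$ do not positively span $N_\Q$. Then there is an embedding $Z'$ of $\Omega$, with more movable rays than $Z$, such that $\Aut^\circ(Z)\subsetneq\Aut^\circ(Z')$.
\end{prop}

\begin{proof}
In this proof, a root is a root of $Z$ unless otherwise stated. There are finitely many of them, and $i(r)\in I^+$ for each root $r$. By induction along the order of Proposition~\ref{prop:reduced}, we choose positive integers $b_i$, for $i\in I^+$, such that
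\begin{equation}\label{eq:b}
b_{i(r)}>\sum_{j\in I^+\setminus\{i(r)\}}b_jr_j\qquad\text{for every root }r.
\end{equation}

\emph{The new root.} By hypothesis, the monoid $M^+=\{m\in M\mid m_i\geq0\text{ for all }i\in I^+\}$ is not zero. Choose $m\in M^+\setminus\{0\}$ minimising $\sum_{i\in I^+}b_im_i$. We may take $m$ primitive. If a root $r$ satisfies $m_{i(r)}>0$, then $m+r$ lies in $M^+$ and has a smaller sum by \eqref{eq:b}, so $m+r=0$. In other words,
\begin{equation}\label{eq:m}
m_{i(r)}=0\qquad\text{for every root }r\neq-m.
\end{equation}
Set
\[
u=-\sum_{i\in I^+,\ m_i=0}b_iv_i.
\]
Then $\langle m,u\rangle=0$. By \eqref{eq:b} and \eqref{eq:m}, we have $\langle r,u\rangle>0$ for every root $r\neq-m$.

\emph{The new rays.} Choose a basis $y_0,\dots,y_d$ of $N$ with $\langle m,y_0\rangle=-1$ and $\langle m,y_k\rangle=0$ for $k\geq1$. For a large integer $t$, every root other than $-m$ is positive on the vectors
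\[
v=y_0+tu,\qquad \pm y_k+tu\quad(1\leq k\leq d),\qquad -y_0+tu.
\]
We discard the last vector if $-m$ is a root. Let $V'$ be the set of primitive generators of the remaining non-zero vectors. Every root is non-negative on $V'$. The vector $v$ is primitive, because $\langle m,v\rangle=-1$, and $m$ is non-negative on $V'\setminus\{v\}$.

Let $V$ be the union of $V'$ and of the set of movable rays of $Z$. The cone generated by $V$ and the $v_\alpha$ contains $-u$. Hence it contains $y_0$ and the $\pm y_k$ for $k\geq1$. It also contains a vector on which $m$ is positive: this is $v_{i(-m)}$ if $-m$ is a root, and $-y_0$ otherwise. So this cone is $N_\Q$, and we can set $Z'=Z_V$.

\emph{Conclusion.} We apply Lemma~\ref{lem:polytope}(2) with the roots of $Z$ and with $m$. It shows that the movable rays of $Z$ and the vector $v$ are movable rays of $Z'$. As $m\in M^+$, the vector $v$ is not a movable ray of $Z$.

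A prime divisor of $Z'$ either is a prime divisor of $Z$ or corresponds to an element of $V'$. By Proposition~\ref{prop:roots} and \eqref{eq:tangent}, the vector fields of $Z$ are regular along all of them. Therefore $\Aut^\circ(Z)\subseteq\Aut^\circ(Z')$ by Lemma~\ref{lem:fields}. The inclusion is strict, since $m$ is a root of $Z'$ but not of $Z$.
\end{proof}

\section{Proof of the main theorem}

\begin{notc}\label{constr}
Let $(F,\Lambda,S)$ be an admissible triple. Set $I=\Delta\sqcup S$, and let $M$ be the kernel of the surjection
\[
\Z^I\longrightarrow\Pic(F)/\Lambda,\qquad e_\alpha\longmapsto H_\alpha,\qquad e_s\longmapsto s.
\]
It has rank $\rk\Lambda+|S|$. Let $v_i\in N$ be the restriction to $M$ of the $i$-th coordinate. The $v_\alpha$ define a horospherical homogeneous space $\Omega\to F$, whose dimension is that of the triple.

Write each $s\in S$ as the image of a non-zero nef class $\lambda_s\in\N^\Delta$. If $M\cap\N^I$ had a non-zero element, replacing each $e_s$ by $\lambda_s$ would give a non-zero nef class in $\Lambda$. So the $v_i$ positively span $N_\Q$. The elements $\lambda_s-e_s$ of $M$ show that the $v_s$ are primitive and distinct. We define
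\[
X(F,\Lambda,S)=Z_V,\qquad V=\{v_s\mid s\in S\}.
\]
By Lemma~\ref{lem:polytope}, this is a Fano variety whose rays are the $v_s$, and they are all movable. It is a reduced embedding by Lemma~\ref{lem:opposite} and Proposition~\ref{prop:reduced}.
\end{notc}

\begin{teo}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item For every admissible triple of dimension $n$, the group $\Aut^\circ(X(F,\Lambda,S))$ is a maximal connected algebraic subgroup of $\Bir(\Pb^n)$. Its Levi subgroups are isogenous to $\Aut^\circ(F)\times\Gm^{\rk\Lambda+|S|}$. The Lie algebra of its unipotent radical is the sum of the root spaces $\g_m$ of Proposition~\ref{prop:roots}.
\item Every horospherical subgroup of $\Bir(\Pb^n)$ is conjugate to a subgroup of one of these groups.
\item Two of these groups are conjugate if and only if the triples are isomorphic.
\item Let $Z$ be any embedding of a horospherical homogeneous space. Then $\Aut^\circ(Z)$ is maximal if and only if the $v_i$ with $i\in I^+$ positively span $N_\Q$ and every root of $Z^\flat$ is non-negative on the non-movable rays of $Z$.
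\end{enumerate}
\end{teo}

\begin{proof}
(1) All the rays of $X(F,\Lambda,S)$ are movable, so maximality follows from Corollary~\ref{cor:movable} and Lemma~\ref{lem:max}. The rest holds because the embedding is reduced.

\smallskip
(2) Let $G$ be a horospherical subgroup. Every model on which $G$ acts is a horospherical variety. A torus acting faithfully on a model has dimension at most $n$, so the reductive groups acting faithfully on models have bounded dimension. Among the models $Z$ with $G\subseteq\Aut^\circ(Z)$, we choose one for which the Levi subgroups of $\Aut^\circ(Z)$ have the largest dimension. By Lemma~\ref{lem:levi}, it is a reduced embedding of some $\Omega$.

The group $L_\Omega$ acts on every embedding of $\Omega$. By our choice, every embedding of $\Omega$ on which $G$ acts is therefore reduced. By Proposition~\ref{prop:reduced}, it has at most $\rk M$ movable rays. We now take for $Z$ one of these embeddings with the largest number of movable rays.

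By Proposition~\ref{prop:enlarge}, the $v_i$ with $i\in I^+$ positively span $N_\Q$. By Lemma~\ref{lem:flat}, $G$ acts on $X=Z^\flat$. Thus $X$ is reduced and all its rays are movable.

It remains to identify $X$. We order its set of indices as in Proposition~\ref{prop:reduced}. For each ray $i$, a root $m$ with $i(m)=i$ expresses $w_i$ as a non-empty sum of classes $w_j$ with $j<i$. By induction, $w_i$ is the image of a non-zero nef class of $F$. In particular the map $\Pic(F)=\Z^\Delta\to\Cl(X)$ is surjective. Let $\Lambda=M\cap\Z^\Delta$ be its kernel, and let $S$ be the set of classes $w_i$ of the rays. The group $\Lambda$ contains no non-zero nef class, since $M\cap\N^I=0$. By Lemma~\ref{lem:opposite}, distinct rays have distinct classes and $(F,\Lambda,S)$ is admissible. Construction~\ref{constr} returns the same lattice $M$ and the same vectors $v_i$. Hence $X=X(F,\Lambda,S)$.

\smallskip
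(3) Isomorphic triples give isomorphic varieties. Conversely, we recover the triple from the conjugacy class of $G=\Aut^\circ(X)$, where $X=X(F,\Lambda,S)$.

The dense orbit $O$ of $G$ does not depend on the model. The Levi subgroups of $G$ are conjugate to $L_\Omega$. So the pair $(L_\Omega,\Omega\subseteq O)$ is determined up to the action of $G$. The torus $T$ is the connected centre of $L_\Omega$, and $F=\Omega/T$. The $T$-bundle $\Omega\to F$ determines the $v_\alpha$. Since $X\setminus O$ has codimension at least two, the rays of $X$ correspond to the prime divisors of $O$ contained in $O\setminus\Omega$. This determines the inclusion $M\subseteq\Z^I$, hence $\Lambda$ and $S$.

\smallskip
(4) By Corollary~\ref{cor:movable}, the spanning condition depends only on the variety $Z$, and not on $\Omega$. If it fails, we may therefore assume by Lemma~\ref{lem:levi} that $Z$ is reduced. Then $\Aut^\circ(Z)$ is not maximal, by Proposition~\ref{prop:enlarge}.

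If it holds, Lemma~\ref{lem:flat} shows that $\Aut^\circ(Z)$ is maximal if and only if it equals $\Aut^\circ(Z^\flat)$. By Proposition~\ref{prop:roots}, this means that $Z$ and $Z^\flat$ have the same roots. The roots of $Z$ are exactly the roots of $Z^\flat$ which are non-negative on the non-movable rays of $Z$.
\end{proof}

\begin{rem}
Let $X=X(F,\Lambda,S)$. A birational map normalising $\Aut^\circ(X)$ is an automorphism of its dense orbit, hence an isomorphism in codimension one. As $-K_X$ is ample, it is an automorphism of $X$. Together with Theorem~\ref{thm:main}(1), this shows that $\Aut(X)$ is maximal among all the algebraic subgroups of $\Bir(\Pb^n)$, connected or not.
\end{rem}

\appendix

\section{Examples}\label{app:ex}

\subsection*{A toric example}
We run the proof of Proposition~\ref{prop:enlarge} on $Z=\Pb(1,2,3)$. The rays are $v_1=(-2,-3)$, $v_2=(1,0)$ and $v_3=(0,1)$. The roots are $(-1,0)$, $(0,-1)$ and $(1,-1)$, so $I^+=\{2,3\}$. With $b_2=1$ and $b_3=2$, we get $m=(1,0)$ and $u=(0,-2)$. With $y_0=(-1,0)$, $y_1=(0,1)$ and $t=1$, we get $V'=\{(-1,-2),(0,-1)\}$. The second vector does not define a facet, and $Z'=\Pb(1,1,2)$.

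\subsection*{Small dimension}
For $n=2$, the admissible triples are $(\Pb^2,0,\emptyset)$, $(\Pb^1\times\Pb^1,0,\emptyset)$ and $(\Pb^1,0,\{d\})$ with $d\geq2$. The last one gives $\Pb(1,1,d)$, which has the same automorphisms as the Hirzebruch surface $\mathbb F_d$. This is Enriques' list.

For $n=3$, we find the five flag varieties $\Pb^3$, $Q^3$, $\Fl(1,2;3)$, $\Pb^2\times\Pb^1$, $(\Pb^1)^3$, and four infinite families:
\[
\begin{array}{c|c|c|l}
F&\Lambda&S&\text{conditions}\\ \hline
\Pb^2&0&\{d\}&d\geq2\\
\Pb^1\times\Pb^1&\Z(p,-q)&\emptyset&p\geq q\geq1,\ p\geq2\\
\Pb^1\times\Pb^1&0&\{(p,q)\}&p\geq q\geq0,\ p+q\geq2\\
\Pb^1&0&\{d,e\}&2\leq d<e
\end{array}
\]
The first and the last give $\Pb(1,1,1,d)$ and $\Pb(1,1,d,e)$. The other groups of Umemura's classification are not horospherical.

By Theorem~\ref{thm:main}(1), the group of a triple has rank $n$ exactly when $F$ is a product of projective spaces. For $n=4$, the remaining triples are the flag varieties $Q^4$, $\mathrm{Sp}_4/B$, $Q^3\times\Pb^1$, $\Fl(1,2;3)\times\Pb^1$, and three infinite families:
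\[
\begin{array}{c|c|c|l}
F&\Lambda&S&\text{conditions}\\ \hline
Q^3&0&\{d\}&d\geq1\\
\Fl(1,2;3)&\Z(p,-q)&\emptyset&p\geq q\geq1,\ p\geq2\\
\Fl(1,2;3)&0&\{(p,q)\}&p\geq q\geq0,\ p\geq1
\end{array}
\]

\subsection*{Picard number one}
Consider the non-homogeneous smooth horospherical varieties of Picard number one, classified in \cite{Pas09}. They have no rays, so their connected automorphism groups are maximal. For instance, let $F$ be the variety of isotropic flags of dimensions $(k,k+1)$ in a symplectic vector space. The triple $(F,\Z(H_k-H_{k+1}),\emptyset)$ is admissible, and it gives an odd symplectic Grassmannian.

\section{A spherical counterexample}\label{app:counter}

Let $E$ be the adjoint group of type $E_7$, and let $C\subseteq E$ be a Levi subgroup of type $E_6$ of a maximal parabolic subgroup. We have $\Lie E=\Lie C\oplus\mathfrak n_+\oplus\mathfrak n_-$, where $\mathfrak n_\pm$ are non-isomorphic simple $C$-modules of dimension $27$. The group $C$ has index two in its normaliser $C'$, which exchanges $\mathfrak n_+$ and $\mathfrak n_-$. The symmetric space $Y=E/C'$ is affine of dimension $54$.

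Let $\mathcal L\to Y$ be the line bundle defined by the non-trivial character of $C'/C$. The group $L=E\times\Gm$ acts faithfully on $\mathcal L$, and transitively on the complement $\Omega$ of the zero section. As a finite quotient of $E/C\times\Gm$, the variety $\Omega$ is spherical, and so it is rational. Thus $L\subseteq\Bir(\Pb^{55})$.

We use the following classical facts. The only non-trivial simple $\Lie E$-module of dimension less than $133$ has dimension $56$. It is symplectic, and $E$ has a dense orbit in the associated $\Pb^{55}$. The flag varieties of $E_8$ have dimension at least $57$. For $k\geq56$, those of $\mathrm{SL}_k$, $\mathrm{Sp}_k$ and $\mathrm{SO}_k$ have dimension at least $k-1$, $k-1$ and $k-2$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G\supseteq L$ be a connected algebraic subgroup of $\Bir(\Pb^{55})$. We show that $G$ is not maximal. Let $Z$ be a smooth model on which $G$ acts, let $L'\supseteq L$ be a Levi subgroup of $G$, and let $U$ be the unipotent radical.

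The isotropy representation of $\Omega$ is the sum of two simple modules, of dimensions $54$ and $1$. A connected algebraic subgroup normalised by $L$ defines an $L$-invariant distribution on $\Omega$. Therefore:
\begin{itemize}
\item[$(*)$] the general orbits of such a subgroup have dimension $0$, $1$, $54$ or $55$, and in dimension $1$ they are, birationally, the fibres of $\mathcal L\to Y$.
\end{itemize}

\emph{Step 1: $L'=L$.} Let $L_1$ be a simple factor of $L'$ such that the projection $\Lie E\to\Lie L_1$ is non-zero. It has a closed orbit of positive dimension, either in $Z$ or in the projectivised tangent space at a fixed point. So $L_1$ has a flag variety of dimension at most $55$. By the facts above, $L_1$ has type $E_7$, $A_{55}$ or $C_{28}$. In the last two cases $Z=\Pb^{55}$, and $E$ has a dense orbit. This is impossible, as the orbits of $E$ in $\Omega$ have dimension $54$. So every such factor $L_1$ has type $E_7$.

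Let $A$ be the connected centraliser of $L_1$ in $L'$. Suppose that its general orbits have dimension at least $54$. Then $L_1$ acts trivially on the field of $A$-invariants, whose transcendence degree is at most one. So a general $L_1$-orbit lies in an $A$-orbit. As $A$ commutes with $L_1$, all the points of this $L_1$-orbit have the same stabiliser in $L_1$, which is thus normal. The orbit then has dimension $0$ or $133$, which is absurd.

By $(*)$, the general orbits of $A$ have dimension at most one. Hence $A$ has no factor of type $E_7$, and $L_1=E$. Now $A$ contains $\Gm$, so it preserves the general fibre of $\mathcal L\to Y$. On this fibre it commutes with $t\mapsto-t$, which is induced by an element of $E$. Being connected, it acts there by homotheties. Thus $A$ is a torus with orbits of dimension one, and $A=\Gm$.

\smallskip
\emph{Step 2: the general orbits of $U$ have dimension at most one.} Let $G/G_x$ be the dense orbit of $G$. If the assertion fails, then $G/G_xU$ has dimension at most one by $(*)$, so $E\subseteq G_xU$. Then $G_x\cap EU$ surjects onto $E$, and it contains a conjugate of $E$ by Mostow's theorem. Hence $E$ fixes a point of $Z$. It acts faithfully on the tangent space at this point, which has dimension $55$. This is impossible.

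\smallskip
\emph{Step 3: $G$ is not maximal.} Suppose first that $U=1$. Since $Y$ is affine, $\mathcal L$ has a non-zero finite-dimensional $E$-stable space of sections. It acts on $\mathcal L$ by translations, and together with $L$ it generates a connected algebraic subgroup larger than $G=L$.

Suppose now that $U\neq1$. By Step 2 and $(*)$, the algebra $\mathfrak u=\Lie U$ is contained in $\mathfrak{sl}_2(\C(Y))$, the Lie algebra of the automorphism group of the completed generic fibre. It consists of nilpotent elements. If $\theta\neq0$ is central in $\mathfrak u$, then $\mathfrak u\subseteq\C(Y)\theta$. Choose a finite-dimensional $E$-stable subspace $W\subseteq\C[Y]$ with $1\in W$ and $\dim W>\dim\mathfrak u$. The span $W\mathfrak u\subseteq\C(Y)\theta$ is finite-dimensional and $L$-stable. Its exponential is a vector group in $\mathrm{PGL}_2(\C(Y))$ normalised by $L$. So $L\ltimes\exp(W\mathfrak u)$ is a connected algebraic subgroup strictly containing $G$.
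\end{proof}

\end{document}
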